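\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\period}{\mathcal P}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\asdimB}{\operatorname{asdim}_{\mathsf B}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}

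\title{Asymptotic dimension of commutative monoid actions without fiber bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the classical and the Borel asymptotic dimension of every action of a finitely generated commutative monoid, with no assumption on the fibers. The dimension is infinite exactly when some ultrafilter has a period that no relation among the maps accounts for. Otherwise it is given by a rank formula, and is at most the rank of the monoid. We also prove that a Borel action of a countable commutative monoid is hypersmooth if its finitely generated submonoids act with finite Borel asymptotic dimension, even when the orbits are uncountable. As a consequence, countably many commuting polynomial maps, or commuting real-analytic maps of a compact manifold, generate an equivalence relation that is Borel reducible to $E_0$. Free or minimal continuous actions on compact metrizable spaces are hypersmooth.
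\end{abstract}

\maketitle

\section{Introduction}

A countable family of commuting Borel self-maps of a standard Borel space $X$ amounts to a Borel action of a countable commutative monoid $M$. The associated equivalence relation is
\[
 x\mathrel{E_M^X}y\quad\Longleftrightarrow\quad ax=by\text{ for some }a,b\in M.
\]
One would like to know when this relation is as simple as the one generated by a single map. A Borel equivalence relation is \emphd{smooth} if its classes are the fibers of a Borel map. It is \emphd{hypersmooth} if it is an increasing union of a sequence of smooth relations, and \emphd{hyperfinite} if these can be taken to have finite classes. Dougherty, Jackson, and Kechris \cite{DJK} proved that one Borel map always generates a hypersmooth relation, and that a hypersmooth relation with countable classes is hyperfinite.

For several maps the answer depends on the action. The relation is hyperfinite when the maps are invertible, by Gao and Jackson \cite{GJ}, and when each map has uniformly finite fibers, by Shinko, Weilacher, and Yu \cite{SWY}. For such \emphd{bounded-to-one} actions, Wang, Yu, and Zhu \cite{WYZ} showed that the asymptotic dimension is at most the rank of the monoid. In the other direction, Bursics, Imolay-Kocsis, Lyons, and Vidny\'anszky \cite{BIKLV} used Ramsey theory to find two commuting Borel maps whose relation is not hypersmooth. This leaves the following problem.

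\begin{question}\label{q}
Which actions of a finitely generated commutative monoid have finite asymptotic dimension, and what is its value? Does finite Borel asymptotic dimension still control $E_M^X$ when the fibers are uncountable?
\end{question}

The second part was raised by Schneider \cite[Section~1]{Sch}, in particular for infinite families of maps. We answer both parts.

\subsection{Main results}

Let $M$ be a commutative monoid with finite generating set $S$, acting on a nonempty set $X$. Let $d$ be the path metric of the graph with edges $\{x,sx\}$, $s\in S$. An \emphd{$r$-chain} is a finite sequence with successive distances at most $r$. The \emphd{$r$-components} of a set are the classes of points joined by $r$-chains inside it. For $a,b\in M$, the \emphd{relation set} of the pair is
\[
 \period_{a,b}=\{x\in X:ax=bx\}.
\]

We treat the classical and the Borel dimension together. A Boolean algebra $\A$ of subsets of $X$ is \emphd{admissible} if it contains all relation sets and is closed under preimages by elements of $M$. For $Y\in\A$, we write $\asdim_\A Y\le k$ if for every $r$ the set $Y$ is a union of $k+1$ members of $\A$ whose $r$-components have uniformly bounded diameter. A bound for these diameters, as a function of $r$, is a \emphd{control}. The algebra of all subsets gives the usual dimension $\asdim(M\acts X)$. For a Borel action, the algebra of Borel sets gives $\asdimB(M\acts X)$.

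Let $\Gamma$ be the group completion of $M$, whose elements we write as fractions $a/b$. Its torsion-free rank is denoted by $\rk(M)$. The monoid acts on the space $\widehat X$ of ultrafilters of $\A$ by $ap=\{A:a^{-1}A\in p\}$. Each $p\in\widehat X$ determines two subgroups of $\Gamma$,
\[
 \Rel(p)=\{a/b:\period_{a,b}\in p\}\ \subseteq\ \Per(p)=\{a/b:ap=bp\}.
\]

\begin{definition}
A \emphd{phantom period} of $p$ is an element of $\Per(p)$ that has no positive power in $\Rel(p)$.
\end{definition}

Phantom periods are the only obstruction to the rank bound.

\begin{theorem}\label{thm:main}
Let a finitely generated commutative monoid $M$ act on a nonempty set $X$, and let $\A$ be an admissible algebra. If some $p\in\widehat X$ has a phantom period, then $\asdim_\A X=\infty$. Otherwise
\[
 \asdim_\A X=\max_{p\in\widehat X}\rk\bigl(\Gamma/\Rel(p)\bigr)\le\rk(M).
\]
\end{theorem}

Every ultrafilter of $\A$ extends to an ultrafilter of all subsets of $X$, with the same group $\Rel(p)$. Hence the maximum does not depend on $\A$, and we obtain a dichotomy.

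\begin{corollary}\label{cor:dichotomy}
For every action of a finitely generated commutative monoid, $\asdim(M\acts X)$ is either infinite or at most $\rk(M)$. For every Borel action, $\asdimB(M\acts X)$ is either infinite or equal to $\asdim(M\acts X)$.
\end{corollary}

The infinite case already occurs for two maps on a countable set; see Example~\ref{ex}.

\subsection{Borel corollaries}

Our second theorem answers the second part of Question~\ref{q}.

\begin{theorem}\label{thm:hypersmooth}
Let $M$ be a commutative monoid which is the union of finitely generated submonoids $M_1\subseteq M_2\subseteq\cdots$, and let $M\acts X$ be a Borel action on a standard Borel space. If $\asdimB(M_n\acts X)<\infty$ for every $n$, then $E_M^X$ is hypersmooth.
\end{theorem}

Phantom periods can often be excluded with no bound on the fibers. We give a geometric and a dynamical instance. Recall that an expansion of the real field is \emphd{o-minimal} if its definable subsets of $\R$ are finite unions of points and intervals. We write $E_0$ for eventual equality of binary sequences.

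\begin{theorem}\label{thm:definable}
Fix an o-minimal expansion of the real field. Let a countable commutative monoid $M$ act on a definable set $X\subseteq\R^N$ by definable maps. Then $E_M^X$ is Borel reducible to $E_0$. If $M$ is finitely generated, then
\[
 \asdimB(M\acts X)=\asdim(M\acts X)\le\rk(M).
\]
\end{theorem}

This applies to polynomial maps of $\R^N$ or $\mathbb C^N$, and to semialgebraic maps, continuous or not. It also applies to real-analytic self-maps of a compact analytic submanifold of $\R^N$, since these are definable in the o-minimal structure $\R_{\mathrm{an}}$ \cite{DD}. Such maps may collapse sets of positive dimension to points.

\begin{corollary}
The graph generated by $k$ commuting polynomial self-maps of $\R^N$ of degree at most $D$ has Borel asymptotic dimension at most $k$, with a control depending only on $k,N,D$.
\end{corollary}
\begin{proof}
The commuting $k$-tuples of such maps form a real algebraic set $P$. Apply Theorem~\ref{thm:definable} to the resulting action of $\N^k$ on $P\times\R^N$, and restrict the covers to a fiber over $P$.
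\end{proof}

An action is \emphd{free} if $\period_{a,b}=\emptyset$ whenever $a\ne b$. A continuous action is \emphd{minimal} if every set $Mx$ is dense.

\begin{theorem}\label{thm:compact}
Let a countable commutative monoid $M$ act continuously on a compact metrizable space $X$. If the action is free or minimal, then $E_M^X$ is hypersmooth. If moreover $M$ is finitely generated, then $\asdimB(M\acts X)\le\rk(M)$.
\end{theorem}

Bounded-to-one actions have no phantom periods either (Lemma~\ref{lemma:katetov}). Thus Theorems~\ref{thm:main} and~\ref{thm:hypersmooth} contain the rank bound of \cite{WYZ} and the hyperfiniteness theorem of \cite{SWY}.

These results fall short of the central open problem in this subject: we do not decide whether commuting \emph{countable-to-one} Borel maps always generate a hyperfinite relation. The hypothesis of Theorem~\ref{thm:hypersmooth} is not necessary. For example, the shift on increasing sequences of natural numbers is hyperfinite \cite{DJK}, but its graph has no finite Borel coloring \cite{KST}. By compactness it fixes an ultrafilter of Borel sets, which then has a phantom period.

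\subsection*{Relation to earlier work}
The closest results are those of Gao, Hu, and Zou \cite{GHZ}, extending work of Greb\'ik and Higgins \cite{GH} on one map. For finitely many countable-to-one maps, they characterize finiteness of a strong form of Borel asymptotic dimension by chromatic numbers of auxiliary graphs. They show that it equals the classical dimension when finite, and they compute it on the free part. They note that their method does not give the sharp bound on the whole space. Our criterion is an ultrafilter counterpart of their coloring condition. Theorem~\ref{thm:main} adds the exact value on the whole space and removes countability. For uncountable fibers, Schneider \cite{Sch} derives hypersmoothness from marker sets on invariant subsets of the free part of an $\N^k$-shift. Theorem~\ref{thm:hypersmooth} allows nonfree actions and infinitely many maps.

The division into a free part and a period part, the induction on rank, and the use of dynamic asymptotic dimension follow \cite{WYZ}. The universal space of colorings used there depends on a fiber bound, and we replace it by a space of ultrafilters. The proof of Theorem~\ref{thm:hypersmooth} adapts the shifting of boundaries used by Gao and Jackson \cite{GJ} and in the union theorem of Conley, Jackson, Marks, Seward, and Tucker-Drob \cite{CJMST}.

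\section{Preliminaries on monoids and ultrafilters}\label{sec:pre}

Until the end of Section~\ref{sec:free}, we fix $M,S,X,\A$ as in Theorem~\ref{thm:main}, and put $n=\rk(M)$. A set $Y$ is \emphd{invariant} if $aY\subseteq Y$ for all $a\in M$. Let $\ell$ be word length with respect to $S$. By commutativity, a path can be rearranged so that its forward steps come first. This gives
\begin{equation}\label{eq:metric}
 d(x,y)=\min\{\ell(a)+\ell(b):ax=by\};
\end{equation}
see \cite[Lemma~4.1]{WYZ}. In particular, the metric of an invariant subset is the restriction of $d$.

Let $\iota\colon M\to\Gamma$ be the natural map, so that $a/b=\iota(a)\iota(b)^{-1}$. We have $\iota(a)=\iota(b)$ if and only if $ac=bc$ for some $c\in M$. The torsion subgroup $T$ of $\Gamma$ is finite, and $\Gamma/T\cong\Z^n$. Put
\[
 q=\prod_{s\in S}s,\qquad \Gamma(r)=\{a/b:\ell(a)+\ell(b)\le r\}.
\]
Every $a\in M$ divides $q^{\ell(a)}$. Hence, for each $g\in\Gamma$, we have $\iota(q)^Ng\in\iota(M)$ for all large $N$.

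\begin{definition}
A \emphd{labeling} of an $r$-chain $x_0,\ldots,x_m$ is a choice of $a_j,b_j\in M$ with
\[
 a_jx_{j-1}=b_jx_j,\qquad \ell(a_j)+\ell(b_j)\le r\qquad(1\le j\le m).
\]
Its \emphd{displacements} are $g_0=1$ and $g_j=g_{j-1}\cdot a_j/b_j\in\Gamma$.
\end{definition}

Every $r$-chain has a labeling, by \eqref{eq:metric}. The next lemma says that a chain with bounded displacements, however long, can be moved a bounded distance into the forward orbit of its first point.

\begin{lemma}\label{lemma:transport}
Let $r\ge1$, and let $F\subseteq\Gamma$ be a finite set containing $1$. There are $N\in\N$ and elements $c_g\in M$, $g\in F$, with $c_g/q^N=g$, such that every labeled $r$-chain with all displacements in $F$ satisfies
\[
 q^Nx_j=c_{g_j}x_0\qquad(0\le j\le m).
\]
\end{lemma}
\begin{proof}
For a large $N_0$, choose elements $e_g,f_{g,a}\in M$, for $g\in F$ and $\ell(a)\le r$, with
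\[
 \iota(e_g)=\iota(q)^{N_0}g^{-1},\qquad \iota(f_{g,a})=\iota(q)^{N_0}g^{-1}\iota(a)^{-1}.
\]
Suppose that $\ell(a)+\ell(b)\le r$ and that $g$ and $g'=g\cdot a/b$ lie in $F$. Then the equations
\[
 f_{g,a}\,a=e_g,\qquad f_{g,a}\,b=e_{g'}
\]
hold after applying $\iota$. There are finitely many such equations. After multiplying all the $e_g$ and $f_{g,a}$ by one element of $M$, we may therefore assume that they hold in $M$. We still have $e_1/e_g=g$.

Applying $f_{g_{j-1},a_j}$ to $a_jx_{j-1}=b_jx_j$ gives $e_{g_{j-1}}x_{j-1}=e_{g_j}x_j$. Thus $e_{g_j}x_j=e_1x_0$ for all $j$. Choose $N$ so that $q^N=e'_ge_g$ for suitable $e'_g\in M$, and put $c_g=e'_ge_1$.
\end{proof}

The space $\widehat X$ is compact and Hausdorff. Its clopen sets are the sets $\widehat A=\{p:A\in p\}$ with $A\in\A$, and they form a basis. The action of $M$ on $\widehat X$ is continuous.

\begin{lemma}
For every $p\in\widehat X$, the sets $\Rel(p)$ and $\Per(p)$ are subgroups of $\Gamma$, and $\Rel(p)\subseteq\Per(p)$.
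\end{lemma}
\begin{proof}
Both sets contain $1$ and are closed under inversion. If $ap=bp$ and $a'p=b'p$, then $aa'p=ab'p=bb'p$. In the same way, $\period_{a,b}\cap\period_{a',b'}\subseteq\period_{aa',bb'}$. Finally, $a^{-1}A$ and $b^{-1}A$ have the same intersection with $\period_{a,b}$, so $\period_{a,b}\in p$ implies $ap=bp$.
\end{proof}

\section{Outline of the proof}\label{sec:outline}

Put
\[
 \kappa=\max_{p\in\widehat X}\rk\bigl(\Gamma/\Rel(p)\bigr).
\]
Theorem~\ref{thm:main} follows from three estimates. We state them here and show how they combine. The first is obtained by reading a cover of $X$ along the orbit of an ultrafilter.

\begin{lemma}\label{lemma:lower}
If $\asdim_\A X\le k<\infty$, then there are no phantom periods, and $\kappa\le k$.
\end{lemma}

This is proved in Section~\ref{sec:lower}.

\subsection{The free part and the period part}

Call a relation set $\period_{a,b}$ \emphd{essential} if $a/b$ has infinite order. A \emphd{period part} is a finite union of essential relation sets, and its complement is a \emphd{free part}. On an essential relation set the action factors through a monoid of smaller rank, so period parts are handled by induction.

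\begin{lemma}\label{lemma:period}
Assume that Theorem~\ref{thm:main} holds for monoids of rank less than $n$, and that there are no phantom periods. Then $\asdim_\A\period\le\kappa$ for every period part $\period$.
\end{lemma}

The proof is in Section~\ref{sec:period}. The free part is chosen after the scale has been fixed.

\begin{lemma}\label{lemma:free}
Assume that there are no phantom periods. For every $r\ge1$ there is a period part $\period$ such that $X\setminus\period$ is a union of $n+1$ members of $\A$ whose $r$-components have uniformly bounded diameter.
\end{lemma}

The proof is in Section~\ref{sec:free}.

\subsection{The induction}

The two covers are combined color by color, as in \cite[Lemma~3.5]{WYZ}.

\begin{lemma}\label{lemma:glue}
Suppose that the $r$-components of $U$ have diameter at most $R$, and that the $(R+2r)$-components of $W$ have diameter at most $R'$. Then the $r$-components of $U\cup W$ have diameter at most $R'+2R+2r$. Consequently,
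\[
 \asdim_\A(Y\cup Y')\le\max\{\asdim_\A Y,\asdim_\A Y'\}\qquad(Y,Y'\in\A).
\]
\end{lemma}
\begin{proof}
Consider an $r$-chain in $U\cup W$. Each stretch of it outside $W$ has diameter at most $R$. If it meets $W$, its points in $W$ therefore form an $(R+2r)$-chain, and each of its endpoints is within $R+r$ of that chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:lower}, it remains to prove $\asdim_\A X\le\kappa$ when there are no phantom periods. We use induction on $n$.

Suppose that $\kappa<n$. Then every ultrafilter contains an essential relation set. By compactness of $\widehat X$, the set $X$ is itself a period part, and Lemma~\ref{lemma:period} applies.

Suppose that $\kappa=n$, and fix $r$. Lemma~\ref{lemma:free} gives a period part $\period$ and a cover $U_0,\ldots,U_n$ of its complement whose $r$-components have diameter at most some $R$. Lemma~\ref{lemma:period} gives a cover $W_0,\ldots,W_n$ of $\period$ with uniformly bounded $(R+2r)$-components. By Lemma~\ref{lemma:glue}, the sets $U_i\cup W_i\in\A$ form the required cover at scale $r$. When $n=0$, the only period part is empty, so this argument also starts the induction.
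\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of Lemma~\ref{lemma:lower}]
Fix $p\in\widehat X$ and $r\ge1$. Let $V_0,\ldots,V_k\in\A$ be a partition of $X$ whose members have $r$-components of diameter at most $R$. Give $a\in M$ the color $i$ for which $V_i\in ap$.

Suppose that $a_0,\ldots,a_m\in M$ all have color $i$, and that $d(a_{j-1}x,a_jx)\le r$ for all $j$ and all $x$. We claim that
\begin{equation}\label{eq:chain}
 a_m/a_0\in\Gamma(R)\cdot\Rel(p).
\end{equation}
The set $\bigcap_j a_j^{-1}V_i$ belongs to $p$, and each of its points $x$ satisfies $d(a_0x,a_mx)\le R$. By \eqref{eq:metric}, it is covered by the finitely many sets $\period_{ca_m,\,ba_0}$ with $\ell(b)+\ell(c)\le R$. One of them belongs to $p$, which proves \eqref{eq:chain}.

Now suppose that $ap=bp$, and take $r\ge\ell(a)+\ell(b)$. For any $m$, the elements $a_j=a^jb^{m-j}$ satisfy $a_jp=b^mp$ and $aa_{j-1}=ba_j$. By \eqref{eq:chain}, all positive powers of $a/b$ lie in finitely many cosets of $\Rel(p)$. Hence one of them lies in $\Rel(p)$, and $a/b$ is not a phantom period.

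Next let $t=\rk(\Gamma/\Rel(p))$. Choose $s_1,\ldots,s_t\in S$ such that
\[
 \Z^t\longrightarrow\Gamma/\Rel(p),\qquad u\longmapsto\iota(s_1)^{u_1}\cdots\iota(s_t)^{u_t}\Rel(p),
\]
is injective. For an arbitrary $r$, give $u\in\N^t$ the color of $s_1^{u_1}\cdots s_t^{u_t}$. If $u,v$ are joined by a monochromatic $r$-chain for the $\ell^1$-metric, then \eqref{eq:chain} confines $v-u$ to a fixed finite set. Thus $\asdim\N^t\le k$. Since $\asdim\N^t=t$, by Lebesgue's covering theorem, we obtain $t\le k$.
\end{proof}

\begin{example}\label{ex}
Let $X$ be the set of finite subsets of $\N$. Let $f$ remove the least element of a set and let $g$ remove the greatest, with $f(\emptyset)=g(\emptyset)=\emptyset$. These maps commute. Given a finite coloring of $X$ and $m\ge1$, Ramsey's theorem gives $h_1<\cdots<h_{2m}$ all of whose $m$-element subsets have one color. The sets $\{h_{j+1},\ldots,h_{j+m}\}$, $0\le j\le m$, form a monochromatic $2$-chain. Its endpoints are disjoint, so they are at distance $2m$. Hence $\asdim(\N^2\acts X)=\infty$. This is the classical argument that shift graphs have large chromatic number.
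\end{example}

\section{The period part}\label{sec:period}

\begin{proof}[Proof of Lemma~\ref{lemma:period}]
By Lemma~\ref{lemma:glue}, it suffices to treat one nonempty essential relation set $Y=\period_{a,b}$. This set is invariant, and the action on it factors through the quotient $M'$ of $M$ by the congruence generated by $(a,b)$. Comparing homomorphisms into abelian groups shows that the group completion of $M'$ is $\Gamma'=\Gamma/\langle a/b\rangle$. Since $a/b$ has infinite order, $\rk(M')=n-1$.

The members of $\A$ contained in $Y$ form an admissible algebra for $M'\acts Y$. Its ultrafilters are identified, equivariantly, with the points $p\in\widehat Y$. For such a point we have $a/b\in\Rel(p)$, and the two groups attached to $p$ by the $M'$-action are
\[
 \Rel(p)/\langle a/b\rangle\qquad\text{and}\qquad\Per(p)/\langle a/b\rangle.
\]
Hence the $M'$-action has no phantom periods. Moreover, the quotient of $\Gamma'$ by the first group is $\Gamma/\Rel(p)$, which has rank at most $\kappa$. The induction hypothesis gives dimension at most $\kappa$ for $M'\acts Y$. By \eqref{eq:metric}, the metric of this action, with the image of $S$ as generating set, is the restriction of $d$.
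\end{proof}

\section{The free part}\label{sec:free}

Assume throughout this section that there are no phantom periods. Let
\[
 Z=\{p\in\widehat X:p\text{ contains no essential relation set}\}.
\]
This set is closed. It is invariant because $c^{-1}\period_{a,b}=\period_{ac,bc}$. For $p\in Z$ we have $\Rel(p)\subseteq T$, and therefore
\begin{equation}\label{eq:torsion}
 \Per(p)\subseteq T\qquad(p\in Z).
\end{equation}
If a set $A\in\A$ belongs to no member of $Z$, then it is contained in a period part, by compactness of $\widehat A$. In particular, Lemma~\ref{lemma:free} is trivial when $Z=\emptyset$, and we assume that $Z\ne\emptyset$.

\subsection{The natural extension}

We make the action on $Z$ invertible by passing to
\[
 \widetilde Z=\{z\in Z^\N:qz_{j+1}=z_j\text{ for all }j\}.
\]
This space is compact, Hausdorff, and zero-dimensional. By compactness,
\begin{equation}\label{eq:image}
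 \{z_0:z\in\widetilde Z\}=\bigcap_{j}q^jZ.
\end{equation}
Let $M$ act coordinatewise. Then $q$ acts bijectively, with inverse the shift. Every $s\in S$ divides $q$, so it too acts by a homeomorphism. We obtain an action of $\Gamma$ on $\widetilde Z$. If $a/b$ fixes $z$, then $az_0=bz_0$. By \eqref{eq:torsion}, all stabilizers are contained in $T$.

We use the following bound on dynamic asymptotic dimension, a notion introduced in \cite{GWY}. It is a case of \cite[Theorem~1.3]{CJMST}; see also \cite[Theorem~6.3]{WYZ}. For a subset $L$ of an abelian group, an \emphd{$L$-path} is a sequence $g_0=1,g_1,\ldots,g_m$ with all $g_jg_{j-1}^{-1}\in L$.

\begin{theorem}\label{thm:dad}
Let a group $G\cong\Z^n$ act freely by homeomorphisms on a compact, metrizable, zero-dimensional space $Y$. For every finite $L\subseteq G$ there are an open cover $W_0,\ldots,W_n$ of $Y$ and a finite $F\subseteq G$ with the following property. If $g_0,\ldots,g_m$ is an $L$-path and the points $g_0y,\ldots,g_my$ all lie in one $W_i$, then $g_m\in F$.
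\end{theorem}

\begin{lemma}\label{lemma:partition}
For every $r\ge1$ there are a partition $A_0,\ldots,A_n\in\A$ of $X$ and a finite set $F\subseteq\Gamma$ containing $1$ with the following property. If $g_0,\ldots,g_m$ is a $\Gamma(r)$-path, $z\in\widetilde Z$, and $A_i\in(g_jz)_0$ for all $j$, then $g_m\in F$.
\end{lemma}
\begin{proof}
Let $g\in\Gamma\setminus T$ and $z\in\widetilde Z$. The finite sets $Tz$ and $gTz$ are disjoint. Choose a clopen set containing the first and missing the second, and let $O$ be the intersection of its $T$-translates. Then $O\setminus g^{-1}O$ is a $T$-invariant clopen neighborhood of $z$ which is disjoint from its $g$-translate.

For each $g\in\Gamma\setminus T$, cover $\widetilde Z$ by finitely many such neighborhoods. These sets and their translates generate a countable $\Gamma$-invariant Boolean algebra. Its Stone space $Y$ is a compact, metrizable, zero-dimensional factor of $\widetilde Z$. The group $T$ acts trivially on $Y$, and $\Gamma/T$ acts freely.

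Apply Theorem~\ref{thm:dad} to $Y$ and the image of $\Gamma(r)$. Refine the cover to a clopen partition with $n+1$ members, and pull it back to a partition $W_0,\ldots,W_n$ of $\widetilde Z$. Since $T$ is finite, this partition has the property in Theorem~\ref{thm:dad} for $\Gamma(r)$-paths and some finite $F\subseteq\Gamma$ containing $1$.

A clopen partition of the inverse limit $\widetilde Z$ is determined by a single coordinate $z_j=(q^{-j}z)_0$. Replace each $W_i$ by $q^{-j}W_i$. This preserves the property because $\Gamma$ is abelian, and the new partition is determined by $z_0$. It thus comes from a clopen partition of the closed set \eqref{eq:image}. Extend that partition to a clopen partition $\widehat A_0,\ldots,\widehat A_n$ of $\widehat X$.
\end{proof}

\subsection{Partition for the free part}

\begin{proof}[Proof of Lemma~\ref{lemma:free}]
Take $A_0,\ldots,A_n$ and $F$ from Lemma~\ref{lemma:partition}. Apply Lemma~\ref{lemma:transport} to the finite set $F'=\Gamma(r)F$, obtaining $N$ and $(c_g)_{g\in F'}$.

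Let $\mathcal K$ be the family of all sets $\{g_0,\ldots,g_m\}$, where $g_0,\ldots,g_m$ is a $\Gamma(r)$-path with $g_0,\ldots,g_{m-1}\in F$ and $g_m\notin F$. These are subsets of $F'$, so $\mathcal K$ is finite. Define
\[
 B=\bigcup_{i=0}^n\ \bigcup_{K\in\mathcal K}\ \bigcap_{g\in K}c_g^{-1}A_i\in\A.
\]

We claim that $B\notin z_0$ for every $z\in\widetilde Z$. Otherwise there are $i$ and $K\in\mathcal K$ with $A_i\in(c_gz)_0$ for all $g\in K$. Since $c_gz=g(q^Nz)$, this contradicts Lemma~\ref{lemma:partition} at the point $q^Nz$.

By \eqref{eq:image}, the closed set $\widehat B$ misses the decreasing intersection of the compact sets $q^jZ$. Hence it misses $q^JZ$ for some $J$. This says that $\{x:q^Jx\in B\}$ belongs to no member of $Z$. So there is a period part $\period$ with
\begin{equation}\label{eq:bad}
 \{x:q^Jx\in B\}\subseteq\period.
\end{equation}
Partition $X\setminus\period$ into the sets
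\[
 U_i=\{x\in X\setminus\period:q^{N+J}x\in A_i\}\in\A\qquad(0\le i\le n).
\]

Consider a labeled $r$-chain $x_0,\ldots,x_m$ in one $U_i$. Suppose that some displacement lies outside $F$, and truncate the chain at the first such index. The displacements of the truncated chain form a set $K\in\mathcal K$. By Lemma~\ref{lemma:transport}, each of them satisfies
\[
 c_{g_j}q^Jx_0=q^{N+J}x_j\in A_i.
\]
Thus $q^Jx_0\in B$, and \eqref{eq:bad} gives $x_0\in\period$, a contradiction.

All displacements therefore lie in $F$. Lemma~\ref{lemma:transport} now gives $q^Nx_m=c_{g_m}x_0$, and so
\[
 d(x_0,x_m)\le\ell(q^N)+\max_{g\in F}\ell(c_g).\qedhere
\]
\end{proof}

\section{Hypersmoothness}\label{sec:hypersmooth}

When the fibers are uncountable, the neighborhood of a Borel set need not be Borel. We avoid this difficulty by working with forward orbits. For a finite set $B\subseteq M$, write $Bx=\{ax:a\in B\}$.

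\subsection{Forward representatives}

\begin{lemma}\label{lemma:select}
Let $M\acts X$ be a Borel action of a finitely generated commutative monoid. Let $U\subseteq X$ be a Borel set whose $1$-components have uniformly bounded diameter. There are a finite set $B\subseteq M$ and a Borel map $\pi\colon U\to X$, constant on $1$-components, with $\pi(x)\in Bx$ for all $x\in U$.
\end{lemma}
\begin{proof}
Write $x\sim y$ if $x,y$ lie in the same $1$-component of $U$. This is an analytic equivalence relation. Let the integer $R$ bound the diameters of its classes, and let $B$ consist of the elements of length at most $(|S|+1)R$. If $x\sim y$, then $ax=by$ with $\ell(a)+\ell(b)\le R$. Writing $q^R=bb'$ with $\ell(b')\le|S|R$, we get $q^Ry=b'ax\in Bx$. Thus the analytic set
\[
 H=\{(x,q^Ry):x\sim y\}
\]
is contained in the Borel set $K_0=\{(x,z):x\in U,\ z\in Bx\}$.

Given a Borel set $K_j\supseteq H$, consider
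\[
 \{(x,z)\in U\times X:(y,z)\in K_j\text{ for all }y\sim x\}.
\]
This is a coanalytic subset of $K_j$ containing $H$. By Lusin's separation theorem \cite[Theorem~14.7]{Kec}, it contains a Borel set $K_{j+1}\supseteq H$. Put $K=\bigcap_jK_j$. For $x\in U$, the section $K_x$ is a nonempty subset of $Bx$, and $K_x=K_y$ whenever $x\sim y$. Let $\pi(x)$ be the least element of $K_x$ in a fixed Borel linear order on $X$.
\end{proof}

\begin{lemma}\label{lemma:charts}
Let $M\acts X$ be a Borel action of a commutative monoid with finite generating set $S$, and suppose that $\asdimB(M\acts X)\le k$. For every integer $L\ge1$ there are a finite set $B\subseteq M$ and Borel maps
\[
 \delta_i\colon X\to\{0,\ldots,L\},\qquad\pi_i\colon\{x:\delta_i(x)>0\}\to X\qquad(0\le i\le k)
\]
such that, for all $x\in X$ and $s\in S$:
\begin{enumerate}
\item $|\delta_i(sx)-\delta_i(x)|\le1$ for every $i$, and $\delta_i(x)=L$ for some $i$;
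\item $\pi_i(x)\in Bx$ whenever it is defined;
\item $\pi_i(sx)=\pi_i(x)$ whenever both sides are defined.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S=\{s_1,\ldots,s_m\}$. Choose a Borel cover $V_0,\ldots,V_k$ with uniformly bounded components at scale $2(m+1)L+1$. For $u\in\Z^m$ with $\|u\|_1\le L$, put $a_u=s_1^{L+u_1}\cdots s_m^{L+u_m}$, and define
\[
 \delta_i(x)=\max\bigl(\{0\}\cup\{L-\|u\|_1:\|u\|_1\le L,\ a_ux\in V_i\}\bigr).
\]
If $\|u\|_1<L$, then $a_ux=a_{u-e_j}(s_jx)$ and $a_u(s_jx)=a_{u+e_j}x$. This proves the inequality in (1). The second assertion of (1) follows by taking $u=0$.

Every point with $\delta_i(x)>0$ is within distance $(m+1)L$ of $V_i$. Hence the $1$-components of $\{x:\delta_i(x)>0\}$ are uniformly bounded, and Lemma~\ref{lemma:select} supplies $\pi_i$.
\end{proof}

\subsection{Moving the boundaries apart}

We construct a sequence of Borel maps, each sending $x$ into $Mx$, such that $x$ and $ax$ are separated by only finitely many of them. Each map is built from a large scale down to the smallest one. At every scale, a piece of the cover counts the maps that have had a boundary near it, and uses this count to place the next boundary at a new depth.

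\begin{proof}[Proof of Theorem~\ref{thm:hypersmooth}]
Choose finite generating sets $S_1\subseteq S_2\subseteq\cdots$ of the monoids $M_n$, with word lengths $\ell_n$. Put $k_n=\asdimB(M_n\acts X)$.

Let $r_1=1$. Given $r_n$, apply Lemma~\ref{lemma:charts} to $M_n$ with
\[
 L_n=3r_n(k_{n+1}+3)+1.
\]
We obtain $B_n\subseteq M_n$ and maps $\delta_i^n,\pi_i^n$ for $0\le i\le k_n$. Put
\[
 q_n=\prod_{a\in B_n}a,\qquad D_n=2\sum_{a\in B_n}\ell_n(a),\qquad r_{n+1}=r_n+D_n+1.
\]
Let $C_n=\{a\in M_n:\ell_n(a)\le r_n\}$. If $a,a'\in B_n$, then $q_na'=a^*a'a$, where $a^*$ is the product of the elements of $B_n\setminus\{a\}$. Since $\ell_n(a^*a')\le D_n$, we have
\begin{equation}\label{eq:visible}
 q_nz'\in C_{n+1}z\qquad\text{whenever }z,z'\in B_nx.
\end{equation}

Say that a map \emphd{cuts} a set if it is not constant on it. We define Borel maps $\varphi_n^j\colon X\to X$, for $1\le n\le j$, with $\varphi_n^j(x)\in Mx$, such that
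\begin{equation}\label{eq:cuts}
 \bigl|\{j\ge n:\varphi_n^j\text{ cuts }C_nx\}\bigr|\le k_n+2\qquad(n\ge1,\ x\in X).
\end{equation}
The recursion is on $j$, and for fixed $j$ it is downward on $n$. At each step, \eqref{eq:cuts} is maintained for the maps defined so far.

Let $\varphi_j^j$ be the identity. For $n<j$ and $z\in X$, put
\[
 t_n^j(z)=\bigl|\{j':n<j'\le j,\ \varphi_{n+1}^{j'}\text{ cuts }C_{n+1}z\}\bigr|\le k_{n+1}+2,
\]
and let $t_n^n=0$. These functions are Borel because $C_{n+1}$ is finite. Call a color $i\le k_n$ \emphd{active} at $x$ if $\delta_i^n(x)>0$ and
\[
 \delta_i^n(x)>3r_n\bigl(t_n^j(\pi_i^n(x))+1\bigr).
\]
A color with $\delta_i^n(x)=L_n$ is active. Let $i$ be the least active color at $x$, and define
\begin{equation}\label{eq:recursion}
 \varphi_n^j(x)=\varphi_{n+1}^j\bigl(q_n\pi_i^n(x)\bigr).
\end{equation}

We verify \eqref{eq:cuts}. Fix $n$ and $x$, and let $I=\{i:\delta_i^n(x)>r_n\}$. On $C_nx$, each $\delta_i^n$ differs from $\delta_i^n(x)$ by at most $r_n$. Hence a color outside $I$ is active nowhere on $C_nx$. For $i\in I$, the function $\delta_i^n$ is positive on $C_nx$, so $\pi_i^n$ takes a single value $z_i\in B_nx$ there.

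Suppose that $j>n$ and that $\varphi_n^j$ cuts $C_nx$. This has two consequences. First, $\varphi_{n+1}^j$ cuts $\{q_nz_i:i\in I\}$. By \eqref{eq:visible}, it cuts $C_{n+1}z_i$ for every $i\in I$. Therefore
\begin{equation}\label{eq:jump}
 t_n^j(z_i)=t_n^{j-1}(z_i)+1\qquad\text{for every }i\in I.
\end{equation}
Second, some color is active at one point of $C_nx$ and inactive at another. Therefore
\begin{equation}\label{eq:depth}
 \bigl|\delta_i^n(x)-3r_n\bigl(t_n^j(z_i)+1\bigr)\bigr|\le r_n\qquad\text{for some }i\in I.
\end{equation}
For a given $i$, the inequality in \eqref{eq:depth} allows only one value of $t_n^j(z_i)$. The sequence $j\mapsto t_n^j(z_i)$ is nondecreasing, so it jumps to this value at most once. By \eqref{eq:jump}, each $i\in I$ accounts for at most one index $j>n$. Allowing also for $j=n$, we obtain \eqref{eq:cuts}.

Now fix $a\in M$ and $x\in X$. Choose $n$ with $a\in M_n$ and $\ell_n(a)\le n$. Iterating \eqref{eq:recursion} shows that, for $j\ge n$ and $y\in X$, we have $\varphi_1^j(y)=\varphi_n^j(cy)$ for some $c\in M_n$ with
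\[
 \ell_n(c)\le D_1+\cdots+D_{n-1}=r_n-n.
\]
Thus $\varphi_1^j(x)$ and $\varphi_1^j(ax)$ are both values of $\varphi_n^j$ on $C_nx$. By \eqref{eq:cuts}, they agree for all but finitely many $j$.

It follows that $x\mathrel{E_M^X}y$ implies $\varphi_1^j(x)=\varphi_1^j(y)$ for all large $j$. Conversely, one such equality gives $Mx\cap My\ne\emptyset$. Hence $E_M^X$ is the increasing union over $J$ of the smooth relations defined by the maps $x\mapsto(\varphi_1^j(x))_{j\ge J}$.
\end{proof}

\section{Excluding phantom periods}\label{sec:examples}

In this section all actions are Borel, and $\A$ is the algebra of Borel sets.

\subsection{Compact spaces}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Every relation set is closed and invariant. If the action is free or minimal, each relation set is therefore $\emptyset$ or $X$. An ultrafilter $p$ converges to some point $x$, and by continuity $ap$ converges to $ax$. So $ap=bp$ implies $ax=bx$, and hence $\period_{a,b}=X\in p$. Thus no finitely generated submonoid has a phantom period. Apply Theorems~\ref{thm:main} and~\ref{thm:hypersmooth}.
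\end{proof}

\subsection{Definable maps}

The next lemma is a variant of the classical fact that a map which preserves an ultrafilter is the identity on one of its members.

\begin{lemma}\label{lemma:katetov}
Suppose that $a,b\in M$ are bounded-to-one on a set $D\in p$. If $ap=bp$, then $\period_{a,b}\in p$.
\end{lemma}
\begin{proof}
The graph with edges $\{ax,bx\}$, $x\in D\setminus\period_{a,b}$, has bounded degree. It is Borel by the Lusin--Novikov theorem. By \cite[Proposition~4.6]{KST}, the space $X$ is a finite union of Borel sets independent in this graph. One of them, say $A$, belongs to $ap=bp$. Then $D\cap a^{-1}A\cap b^{-1}A$ belongs to $p$ and is contained in $\period_{a,b}$.
\end{proof}

The same proof works for the algebra of all subsets. In particular, bounded-to-one actions have no phantom periods in either setting.

Now assume the hypotheses of Theorem~\ref{thm:definable}. We use the following standard facts \cite[Chapters~3 and~4]{vdD}. Definable sets are finite unions of locally closed cells, so definable sets and maps are Borel. Every nonempty definable set $D$ has a dimension $\dim D\in\N$. If $f$ is a definable map on $D$, then:
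\begin{enumerate}
\item $\dim f(D)\le\dim D$;
\item the finite fibers of $f$ have bounded size;
\item the points with infinite fiber form a definable set, which is empty or has dimension less than $\dim D$.
\end{enumerate}

We may replace the structure by the real field together with symbols for $X$ and for the countably many maps. This structure is still o-minimal, and its language is countable. Let $\mathcal D$ be the countable family of subsets of $X$ that are definable in it without parameters. For $p\in\widehat X$, put
\[
 \dim p=\min\{\dim D:D\in\mathcal D\cap p\}.
\]

\begin{lemma}\label{lemma:dimension}
We have $\dim(ap)\le\dim p$ for all $a\in M$. If equality holds, then $a$ is bounded-to-one on some member of $\mathcal D\cap p$.
\end{lemma}
\begin{proof}
Choose $D\in\mathcal D\cap p$ with $\dim D=\dim p$. Then $aD\in\mathcal D\cap ap$, and (1) gives the inequality.

Let $I$ be the set of points with infinitely many $a$-preimages in $D$. By (2), this is the set of points with more than some fixed finite number of such preimages, so $I\in\mathcal D$. If $\dim(ap)=\dim p$, then $I\notin ap$ by (3). Hence $D\setminus a^{-1}I$ belongs to $\mathcal D\cap p$, and $a$ is bounded-to-one on it by (2).
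\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:definable}]
Let $M'\subseteq M$ be a finitely generated submonoid, and suppose that $ap=bp$ with $a,b\in M'$. Choose $c\in M'$ minimizing $\dim(cp)$, and put $p'=cp$. Then
\[
 ap'=bp',\qquad \dim(ap')=\dim(bp')=\dim p'.
\]
By Lemma~\ref{lemma:dimension}, both $a$ and $b$ are bounded-to-one on a member of $p'$. Lemma~\ref{lemma:katetov} gives $\period_{a,b}\in cp$, that is, $\period_{ac,bc}\in p$. Thus the $M'$-action has no phantom periods. Theorem~\ref{thm:main} and Corollary~\ref{cor:dichotomy} give
\[
 \asdimB(M'\acts X)=\asdim(M'\acts X)\le\rk(M'),
\]
and Theorem~\ref{thm:hypersmooth} shows that $E_M^X$ is hypersmooth.

It remains to reduce $E_M^X$ to $E_0$. For $x\in X$, let $\dim x$ be the dimension of the principal ultrafilter at $x$. This is a Borel function of $x$, since $\mathcal D$ is countable. The set
\[
 X_0=\{x\in X:\dim(ax)=\dim x\text{ for all }a\in M\}
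\]
is Borel and invariant. It meets every forward orbit $Mx$, since it contains the points of least dimension in that orbit. By Lemma~\ref{lemma:dimension}, for each $a\in M$ the set $X_0$ is covered by countably many sets on which $a$ is finite-to-one. Hence the restriction of $E_M^X$ to $X_0$ has countable classes. Being hypersmooth, it is hyperfinite, and so it is Borel reducible to $E_0$ \cite[Theorems~5.1 and~7.1]{DJK}.

Finally, fix an enumeration of $M$, and send $x$ to $cx$ for the first $c$ with $cx\in X_0$. This is a Borel reduction of $E_M^X$ to its restriction to $X_0$.
\end{proof}

\end{document}
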